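\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\rd}{{\mathbb{R}^{n-1}}}
\newcommand{\les}{\lesssim}
\newcommand{\nf}{\infty}
\newcommand{\tf}{\tfrac}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title[Pointwise convergence of cone multipliers]{A short proof of the pointwise convergence of cone multipliers}
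\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le p<\nf$, and let $f\in L^p(\rn)$ have Fourier support in $\{a<|\xi_n|<b\}$, where $0<a<b<\nf$. Chen, He, Li and Yan showed that the cone means of $f$ of order $\la>\max\{n(\tf12-\tf1p)-\tf12,0\}$ converge to $f$ almost everywhere. We give a short proof without weights, which moreover works in the larger range $\la>\max\{(n-1)(\tf12-\tf1p)-\tf12,0\}$. The idea is to estimate the maximal operator on one hyperplane $x_n=\mathrm{const}$ at a time.
\end{abstract}

\maketitle

\section{Introduction}

The Bochner-Riesz means of order $\la>0$ on $\bbr^d$ have the multipliers $(1-|\xi|^2/t^2)^\la_+$. Carbery, Rubio de Francia and Vega \cite{CRV} proved that they converge almost everywhere for $f\in L^p(\bbr^d)$ when $2\le p<\nf$ and $\la>\max\{d(\tf12-\tf1p)-\tf12,0\}$. Their method replaces $L^p$ bounds for the maximal operator by weighted $L^2$ bounds. Endpoint versions were obtained by Lee and Seeger \cite{LS}.

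The conical counterpart is the multiplier $(1-|\xi'|^2/\xi_n^2)_+^\la$, where $\xi=(\xi',\xi_n)\in\rd\times\bbr$. The question of its $L^p$ boundedness goes back to Stein \cite{Stein79}. For $p>2$ the expected condition is $\la>\max\{\la(p),0\}$, where
$$
\la(p):=(n-1)(\tf12-\tf1p)-\tf12 .
$$
For $n=3$, Mockenhaupt \cite{Mock} related this question to a square function estimate, which was proved in sharp form by Guth, Wang and Zhang \cite{GWZ}.

Chen, He, Li and Yan \cite{CHLY} studied the convergence, as $t\to\nf$, of the means
$$
\tilde T_t^\la(f)(x):=\int_\rn\big(1-\tf{|\xi'|^2}{t^2\xi_n^2}\big)_+^\la\,\wh f(\xi)e^{2\pi ix\cdot\xi}d\xi .
$$
Their main theorem \cite[Theorem 1.1]{CHLY} is the statement below under the stronger hypothesis $\la>\max\{n(\tf12-\tf1p)-\tf12,0\}$.

\begin{thm}\label{main}
Let $n\ge3$, $2\le p<\nf$, $\la>\max\{\la(p),0\}$, and $0<a<b<\nf$. If $f\in L^p(\rn)$ and
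\begin{equation}\label{strip}
\spt\wh f\subset\{\xi\in\rn:\ a<|\xi_n|<b\},
\end{equation}
then $\lim_{t\to\nf}\tilde T_t^\la(f)(x)=f(x)$ for almost every $x\in\rn$.
\end{thm}

\begin{rmk}
This is the range of $\la$ conjectured in \cite{CHLY}. Since $\la(p)<\tf{n-2}2$, it answers the question in \cite[Remark 1]{CHLY} for functions satisfying \eqref{strip}. The conjecture in \cite{CHLY} also concerns functions without the restriction \eqref{strip}, and the boundedness of the maximal operator on $L^p(\rn)$. We do not address these two points.
\end{rmk}

It is convenient to move the frequency restriction from the function to the operator. Fix $\psi\in C_c^\nf(\bbr\setminus\{0\})$, and define $K^\la$ by
$$
\wh{K^\la}(\xi):=\big(1-\tf{|\xi'|^2}{\xi_n^2}\big)_+^\la\psi(\xi_n).
$$
With $K_t^\la(x):=t^{n-1}K^\la(tx',x_n)$, put
$$
T_t^\la(f):=K_t^\la*f,\qquad T_*^\la(f):=\sup_{t>0}|T_t^\la(f)|,
$$
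$$
L(f)(x):=\int_\bbr\psi^\vee(x_n-y_n)f(x',y_n)\,dy_n .
$$
We will see that $K^\la\in L^{p'}(\rn)$, so that $T_t^\la(f)(x)$ is defined for all $t$ and $x$ when $f\in L^p(\rn)$. As in \cite[Section 6]{CHLY}, if $f$ satisfies \eqref{strip}, then $\tilde T_t^\la(f)$ means $T_t^\la(f)$ with $\psi=1$ near $\{a\le|\xi_n|\le b\}$. Theorem~\ref{main} is thus a special case of the next result, which extends \cite[Theorem 1.2]{CHLY}.

\begin{thm}\label{conv}
Let $n$, $p$ and $\la$ be as in Theorem~\ref{main}, and let $f\in L^p(\rn)$. For every $x_n\in\bbr$,
$$
\lim_{t\to\nf}T_t^\la(f)(x',x_n)=L(f)(x',x_n)\qquad\text{for a.e. }x'\in\rd .
$$
In particular, the convergence holds almost everywhere in $\rn$.
\end{thm}

The proof in \cite{CHLY}, which is the only earlier one we know of, follows \cite{CRV} with the product weights $|x'|^{-\al}|x_n|^{-\be}$. It requires trace inequalities for the cone, a weighted two-parameter Littlewood-Paley inequality, and a localization in space with four cases. The same method has since been applied to bilinear cone multipliers; see the account in \cite{RSSZ}. We use the following unweighted estimate instead.

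\begin{thm}\label{max}
Let $n$, $p$ and $\la$ be as in Theorem~\ref{main}. Then $K^\la\in L^{p'}(\rn)$, and for all $f\in L^p(\rn)$,
\begin{equation}\label{emax}
\sup_{x_n\in\bbr}\|T_*^\la(f)(\cdot,x_n)\|_{L^p(\rd)}\le C\|f\|_{L^p(\rn)} .
\end{equation}
\end{thm}

Consider the maximal operator of the part of the multiplier at distance $\de$ from the cone. From $L^2(\rn)$ to $L^2$ of a horizontal hyperplane its norm is $O(\de^{1/2})$, by Cauchy-Schwarz and Plancherel. On $L^\nf$ its norm is at most the $L^1$ norm of the kernel, which does not depend on $t$ and is $O(\de^{-(n-2)/2})$. Interpolation gives $O(\de^{-\la(p)})$, and this can be summed. Apart from basic properties of the Fourier transform, the proofs of the three theorems use only the Hardy-Littlewood maximal theorem and the Marcinkiewicz interpolation theorem.

The ingredients have precedents. Interpolation with an $L^2$ bound for maximal Riesz means goes back to Stein \cite{Stein58}. The dyadic decomposition is the standard one, also used in \cite{CHLY}. The $L^1$ kernel bound is known, and we prove it by the usual decomposition into plates \cite{Feff,Mock}. The $L^2$ bound is close in spirit to a maximal estimate of Lee and Seeger \cite[Section 3]{LS} for quasiradial multipliers and $1<t<2$, which involves only an $L^2$ norm of the multiplier and is derived from a trace theorem. Our proof of it writes a function as a superposition of free waves, as in the transference principle for dispersive equations \cite[Section 2.6]{Tao}. The underlying transversality of the cone to the $\xi_n$-direction is also used in \cite[Lemma 4.4]{CHLY}. What we add is the observation that restricting to a hyperplane gains $\de^{1/2}$ for all $t>0$ at once, and that this gain makes weights unnecessary.

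Section~\ref{sdec} sets up the dyadic decomposition, Section~\ref{send} contains the $L^2$ and $L^\nf$ bounds, and Section~\ref{sproof} completes the proofs. In Section~\ref{srem} we discuss the range of $\la$. The appendix, on which nothing else depends, shows that the same $L^2$ argument also gives a short proof of the weighted inequality of \cite{CHLY}.

\medskip
\noindent{\bf Notations}

We write $A\les B$ for $A\le CB$, where $C$ may depend on the dimension, the exponents and the fixed cutoff functions, but not on $f$, $j$, $t$ or $x$. Two-sided bounds are written $A\sim B$. The inverse Fourier transform of $m$ is $m^\vee$, and $\tf1p+\tf1{p'}=1$.

\section{Decomposing the multiplier}\label{sdec}

In proving Theorems~\ref{conv} and~\ref{max} we may assume that $\spt\psi\subset(0,\nf)$, by splitting $\psi$ into two parts and reflecting $x_n$ for one of them.

Choose a smooth function $\theta$ supported in $[\tf12,2]$ with $\sum_{j\in\bbz}\theta(2^jr)=1$ for $r>0$, and let $\vp(r):=r_+^\la\theta(r)$. For $\eta\in\rd$ we then have
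$$
(1-|\eta|^2)_+^\la=\sum_{j\ge0}2^{-j\la}h_j(\eta),\qquad h_j(\eta):=\vp\big(2^j(1-|\eta|^2)\big).
$$
To each $h\in C_c^\nf(\rd)$ we attach the multiplier
$$
m_h(\xi):=h(\xi'/\xi_n)\psi(\xi_n)\in C_c^\nf(\rn),
$$
and we set
$$
K_j:=(m_{h_j})^\vee,\qquad K_{j,t}(x):=t^{n-1}K_j(tx',x_n),\qquad M_j(f):=\sup_{t>0}|K_{j,t}*f| .
$$
The multipliers $m_{h_j}$ are uniformly bounded, and their supports have measure $O(2^{-j})$. Hence
\begin{equation}\label{sum}
\|K_j\|_{L^2(\rn)}\les2^{-j/2},\qquad K^\la=\sum_{j\ge0}2^{-j\la}K_j\quad\text{in }L^2(\rn).
\end{equation}

The following crude bound takes care of $L$ and of the terms $j=0,1$.

\begin{lm}\label{smooth}
For $2\le p<\nf$, $j\in\{0,1\}$ and $x_n\in\bbr$,
$$
\|L(f)(\cdot,x_n)\|_{L^p(\rd)}+\|M_j(f)(\cdot,x_n)\|_{L^p(\rd)}\les\|f\|_{L^p(\rn)} .
$$
\end{lm}

\begin{proof}
Let $F(x'):=\|f(x',\cdot)\|_{L^p(\bbr)}$, so that $\|F\|_{L^p(\rd)}=\|f\|_{L^p(\rn)}$. As $K_0$ and $K_1$ are Schwartz functions,
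\begin{equation}\label{decay}
|K_j(y)|\les(1+|y'|)^{-n}(1+|y_n|)^{-2},\qquad j=0,1.
\end{equation}
H\"older's inequality in $y_n$ gives $|L(f)(x)|\les F(x')$ and
$$
|K_{j,t}*f(x)|\les\int_\rd t^{n-1}(1+t|y'|)^{-n}F(x'-y')\,dy' .
$$
Uniformly in $t$, the last integral is dominated by the Hardy-Littlewood maximal function of $F$ at $x'$. The maximal theorem on $\rd$ gives the claim.
\end{proof}

\section{Two endpoint lemmas}\label{send}

Throughout this section $j\ge2$ and $\de=2^{-j}$.

\begin{lm}\label{L2}
For $f\in L^2(\rn)$ and $x_n\in\bbr$,
$$
\|M_j(f)(\cdot,x_n)\|_{L^2(\rd)}\les\de^{1/2}\|f\|_{L^2(\rn)} .
$$
\end{lm}

\begin{proof}
If $f_k\to f$ in $L^2$, then $K_{j,t}*f_k\to K_{j,t}*f$ at every point, so $M_j(f)\le\liminf_kM_j(f_k)$ everywhere. By Fatou's lemma we may therefore assume that $f$ is a Schwartz function.

Put $g(\xi):=\xi_n\psi(\xi_n)\wh f(\xi)$, and $\mu(r):=\vp(\de^{-1}(1-r^2))$ for $r>0$. The substitution $\xi_n=|\xi'|/s$ gives
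\begin{equation}\label{waves}
\begin{split}
K_{j,t}*f(x)&=\int_\rd\int_0^\nf\mu\Big(\frac{|\xi'|}{t\xi_n}\Big)g(\xi)e^{2\pi ix\cdot\xi}\,\frac{d\xi_n}{\xi_n}\,d\xi'\\
&=\int_0^\nf\mu(s/t)\,u_s(x)\,\frac{ds}s,
\end{split}
\end{equation}
where
\begin{equation}\label{us}
u_s(x):=\int_\rd g\big(\xi',|\xi'|/s\big)\,e^{2\pi i(x'\cdot\xi'+x_n|\xi'|/s)}\,d\xi' .
\end{equation}
The function $\mu$ is bounded and is supported where $1-2\de\le r^2\le1$. Hence $\int_0^\nf|\mu(s/t)|^2\frac{ds}s\les\de$ for every $t>0$, and the Cauchy-Schwarz inequality yields
$$
M_j(f)(x)^2\les\de\int_0^\nf|u_s(x)|^2\,\frac{ds}s .
$$
Now fix $x_n$, apply Plancherel's identity in $x'$, and undo the substitution:
\begin{equation}\label{energy}
\begin{split}
\int_0^\nf\int_\rd|u_s(x',x_n)|^2dx'\,\frac{ds}s
&=\int_0^\nf\int_\rd\big|g\big(\xi',|\xi'|/s\big)\big|^2d\xi'\,\frac{ds}s\\
&=\int_\rn\xi_n|\psi(\xi_n)\wh f(\xi)|^2d\xi\les\|f\|_{L^2(\rn)}^2 .
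\end{split}
\end{equation}
The last two displays prove the lemma.
\end{proof}

\begin{lm}\label{L1}
We have $\|K_j\|_{L^1(\rn)}\les\de^{-(n-2)/2}$. Consequently, at every $x\in\rn$,
$$
M_j(f)(x)\les\de^{-(n-2)/2}\|f\|_{L^\nf(\rn)} .
$$
\end{lm}

\begin{proof}
The second claim follows from the first because $\|K_{j,t}\|_{L^1}=\|K_j\|_{L^1}$. For the first, we use two properties of the seminorm $N(h):=\|(m_h)^\vee\|_{L^1(\rn)}$.

(i) If $h$ is supported in a fixed ball and its derivatives of order at most $n+1$ are $O(1)$, then $N(h)\les1$. Indeed, $m_h$ has the same properties on $\rn$, so $|(m_h)^\vee(x)|\les(1+|x|)^{-n-1}$.

(ii) If $\tilde h(\eta)=h(A\eta+\eta_0)$ with $A$ an invertible matrix, then $N(\tilde h)=N(h)$. Indeed, $m_{\tilde h}(\xi)=m_h(A\xi'+\xi_n\eta_0,\xi_n)$, and an invertible linear change of variables in a multiplier preserves the $L^1$ norm of its kernel.

Take $\chi\in C_c^\nf(\rd)$ with $\sum_{k\in\bbz^{n-1}}\chi(\cdot-k)=1$, and split $h_j$ into the pieces
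$$
h_{j,k}(\eta):=h_j(\eta)\chi(\de^{-1/2}\eta-k).
$$
If $h_{j,k}\ne0$, then $k$ lies within distance $O(1)$ of the sphere of radius $\de^{-1/2}$ in $\rd$. So there are $O(\de^{-(n-2)/2})$ nonzero pieces, and it is enough to show that $N(h_{j,k})\les1$ for each of them.

Choose a unit vector $\omega$ such that $c:=\de^{-1/2}\omega-k$ is $O(1)$. In the affine coordinates $(u,v)\in\bbr\times\omega^\perp$ given by $\eta=(1+\de u)\omega+\de^{1/2}v$, we have
$$
h_{j,k}(\eta)=\vp\big(-2u-\de u^2-|v|^2\big)\,\chi\big(c+\de^{1/2}u\,\omega+v\big).
$$
Where this product is nonzero, the second factor forces $\de u^2+|v|^2\les1$, and then the first factor forces $|u|\les1$. On this bounded set the derivatives in $(u,v)$ of order at most $n+1$ are $O(1)$, uniformly in $\de$ and $k$. Thus $N(h_{j,k})\les1$ by (i) and (ii).
\end{proof}

\section{Proof of main results}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{max}]
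By the Marcinkiewicz interpolation theorem, a sublinear operator with norm at most $A_2$ from $L^2(\rn)$ to $L^2(\rd)$, and at most $A_\nf$ from $L^\nf(\rn)$ to $L^\nf(\rd)$, has norm at most $C_pA_2^{2/p}A_\nf^{1-2/p}$ from $L^p(\rn)$ to $L^p(\rd)$. We fix $x_n$ and apply this to $f\mapsto M_j(f)(\cdot,x_n)$. Since
$$
\big(2^{-j/2}\big)^{2/p}\big(2^{j(n-2)/2}\big)^{1-2/p}=2^{j\la(p)},
$$
Lemmas~\ref{L2} and~\ref{L1} give
\begin{equation}\label{Lp}
\|M_j(f)(\cdot,x_n)\|_{L^p(\rd)}\les2^{j\la(p)}\|f\|_{L^p(\rn)}
\end{equation}
for $j\ge2$. Lemma~\ref{smooth} gives the same for $j=0,1$.

By H\"older's inequality, \eqref{sum} and Lemma~\ref{L1},
$$
\|K_j\|_{L^{p'}}\le\|K_j\|_{L^2}^{2/p}\|K_j\|_{L^1}^{1-2/p}\les2^{j\la(p)} .
$$
As $\la>\la(p)$, the series in \eqref{sum} converges in $L^{p'}(\rn)$. Thus $K^\la\in L^{p'}(\rn)$, and for $f\in L^p(\rn)$ we have
$$
T_*^\la(f)(x)\le\sum_{j\ge0}2^{-j\la}M_j(f)(x)
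$$
at every point. Summing \eqref{Lp} we obtain \eqref{emax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Since $K^\la\in L^{p'}$ and $p'<\nf$, the function $T_t^\la(f)(x)$ is continuous in $(t,x)$. Hence
$$
\Omega(f):=\limsup_{t\to\nf}|T_t^\la(f)-L(f)|
$$
is measurable on $\rn$ and on each horizontal hyperplane. If $f_0$ is a Schwartz function, then $\Omega(f_0)=0$ everywhere, by dominated convergence on the Fourier side. Therefore
$$
\Omega(f)\le T_*^\la(f-f_0)+|L(f-f_0)| .
$$
By Theorem~\ref{max} and Lemma~\ref{smooth}, for every $x_n$,
$$
\|\Omega(f)(\cdot,x_n)\|_{L^p(\rd)}\les\|f-f_0\|_{L^p(\rn)} .
$$
The right side can be made arbitrarily small, so $\Omega(f)(x',x_n)=0$ for a.e.\ $x'$. By Fubini's theorem, $\Omega(f)=0$ a.e.\ in $\rn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\psi\in C_c^\nf(\bbr\setminus\{0\})$ equal to $1$ near $\{a\le|\xi_n|\le b\}$. By \eqref{strip}, $L(f)=f$ a.e. It follows from this and Fubini's theorem that two such cutoffs $\psi_1,\psi_2$ both give the same function $T_t^\la(f)$ as $\psi_1\psi_2$ does, so $\tilde T_t^\la(f)=T_t^\la(f)$ is unambiguous. By Theorem~\ref{conv} it converges to $L(f)=f$ a.e.
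\end{proof}

\section{Remarks}\label{srem}

\subsection{}
The condition $\la>\la(p)$ in Theorems~\ref{conv} and~\ref{max} is needed even to define the operators. More precisely, let $0<\la\le\la(p)$, and let $\psi\ne0$ be supported in $(0,\nf)$. Then $T_1^\la$ has no continuous extension from $L^p(\rn)$ to the tempered distributions.

To see this, let $B$ be the inverse Fourier transform of $(1-|\eta|^2)_+^\la$ on $\rd$. By the asymptotics of Bessel functions \cite[Chapter IV]{SW}, there are real constants $c\ne0$ and $\sigma$ such that
$$
B(y)=2c|y|^{-n/2-\la}\big(\cos(2\pi|y|-\sigma)+O(|y|^{-1})\big),\qquad|y|\to\nf .
$$
Insert this into $K^\la(x)=\int s^{n-1}B(sx')\psi(s)e^{2\pi isx_n}ds$. For large $|x'|$ we get
$$
K^\la(x)=c|x'|^{-n/2-\la}\big(e^{i\sigma}\Psi(x_n-|x'|)+e^{-i\sigma}\Psi(x_n+|x'|)+O(|x'|^{-1})\big),
$$
where $\Psi$ is the nonzero Schwartz function with $\wh\Psi(s)=s^{n/2-1-\la}\psi(s)$. Let $I$ be a compact interval of positive length on which $\Psi$ does not vanish. Then $|K^\la(x)|\gtrsim|x'|^{-n/2-\la}$ when $|x'|$ is large and $x_n-|x'|\in I$. Since $\la\le\la(p)$ means $(\tf n2+\la)p'\le n-1$, it follows that $K^\la\notin L^{p'}(\rn)$.

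Now we argue as in \cite[Lemma 2.1]{LS}. If a continuous extension existed, we could test $K^\la*f$ against a Schwartz function whose Fourier transform is $1$ on a large ball. This would give $|K^\la*f(0)|\les\|f\|_{L^p}$ for Schwartz $f$, and hence $K^\la\in L^{p'}(\rn)$, a contradiction.

\subsection{}
The proofs apply without change to $\la=0$, that is, to the characteristic function of $\{|\xi'|<t|\xi_n|\}$, as long as $\la(p)<0$. So the three theorems also hold for $\la=0$ when $2\le p<\tf{2(n-1)}{n-2}$.

\section{Appendix}

The main tool of \cite{CHLY} is the weighted inequality below. We have not used it, but it too follows quickly from \eqref{waves}.

\begin{thm}[{\cite[Theorem 1.3]{CHLY}}]
Let $n\ge3$ and $w(x)=|x'|^{-\al}|x_n|^{-\be}$, where $0\le\al<n-1$ and $0\le\be<1$. If $\la>\max\{\tf{\al+\be-1}2,0\}$, then $\|T_*^\la(f)\|_{L^2(w)}\les\|f\|_{L^2(w)}$ for all Schwartz functions $f$.
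\end{thm}

Almost everywhere convergence on $L^2(w)$ follows from this by density. In the proof we use two classical facts about the weights $|y|^{-\kappa}$ on $\bbr^d$, $0\le\kappa<d$. First, the Hardy-Littlewood maximal operator is bounded on $L^2(|y|^{-\kappa})$ \cite{Muck}. Second, if $\zeta\in C_c^\nf(\bbr^d\setminus\{0\})$ and $P_k$ has the multiplier $\zeta(2^{-k}\cdot)$, then
\begin{equation}\label{LP}
\sum_{k\in\bbz}\|P_kF\|^2_{L^2(|y|^{-\kappa})}\les\|F\|^2_{L^2(|y|^{-\kappa})};
\end{equation}
see \cite{Kurtz} or \cite[Section 3]{LS}. The reduction to $1\le t\le2$ and the localization to cubes are as in \cite{CRV,CHLY}. Estimate \eqref{two} below replaces the trace inequalities and the case analysis.

\begin{proof}
We again assume $\spt\psi\subset(0,\nf)$. By \eqref{decay}, $M_0$ and $M_1$ are dominated by the composition of the Hardy-Littlewood operators in $x'$ and in $x_n$, so they are bounded on $L^2(w)$. Choose $\ga>\max\{\al+\be,1\}$ and $\ep>0$ with $(1+\ep)\ga<2\la+1$. For $j\ge2$ let $\de=2^{-j}$ and $R=\de^{-1-\ep}$. It suffices to prove
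\begin{equation}\label{goal}
\|M_j(f)\|_{L^2(w)}^2\les\de R^\ga\|f\|_{L^2(w)}^2,
\end{equation}
because $\de^\la(\de R^\ga)^{1/2}$ is summable in $j$.

\medskip
\noindent{\bf Step 1: reductions.}
Let $\mathcal M(f):=\sup_{1\le t\le2}|K_{j,t}*f|$. For $2^k\le t\le2^{k+1}$, the multiplier $\wh{K_{j,t}}$ is supported where $|\xi'|\sim2^k$. So $K_{j,t}*f=K_{j,t}*P_kf$, where $P_k$ acts in $x'$ and $\zeta$ is a suitable cutoff independent of $j$. Thus
$$
M_j(f)^2\le\sum_{k\in\bbz}\ \sup_{2^k\le t\le2^{k+1}}|K_{j,t}*P_kf|^2 .
$$
By dilation in $x'$, the homogeneity of $w$, and \eqref{LP}, it is enough to prove \eqref{goal} for $\mathcal M$.

Write $\jb y:=1+|y|$ and $W(x):=\jb{x'}^{-\al}\jb{x_n}^{-\be}$. For $1\le t\le2$ the multipliers $\wh{K_{j,t}}$ are supported in a fixed ball. Let $\Phi$ be an even Schwartz function with $\wh\Phi=1$ on that ball. Then $K_{j,t}=\Phi*K_{j,t}$, so $\mathcal M(f)^2\les|\Phi|*\mathcal M(f)^2$ by Cauchy-Schwarz. Moreover $|\Phi|*w\les W\le w$, since $\al<n-1$ and $\be<1$. Hence it suffices to show
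\begin{equation}\label{goal2}
\|\mathcal M(f)\|^2_{L^2(W)}\les\de R^\ga\|f\|^2_{L^2(W)} .
\end{equation}

\medskip
\noindent{\bf Step 2: all coordinate hyperplanes.}
We claim that for $f\in L^2(\rn)$ and every axis-parallel cube $Q$ of side $R$,
\begin{equation}\label{two}
\int_Q\mathcal M(f)^2\Big(1+\frac{R^\ga}{\jb{x_n}^\ga}+\frac{R^\ga}{\jb{x'}^\ga}\Big)dx\les\de R^\ga\|f\|^2_{L^2(\rn)} .
\end{equation}
As $\ga>1$, the first two terms are handled by integrating the square of the bound of Lemma~\ref{L2} in $x_n$. For the third we may again take $f$ to be a Schwartz function. By \eqref{waves},
$$
\mathcal M(f)^2\les\de\int_{1/2}^2|u_s|^2\,\frac{ds}s .
$$
Split the domain of integration in \eqref{us} into $2(n-1)$ sets, on each of which $\pm\xi_i\ge|\xi'|/\sqrt{n-1}$ for a fixed sign and a fixed $i\le n-1$. On such a set the map $\xi_i\mapsto|\xi'|/s$ is injective, and its derivative has modulus $\sim1$ for $\tf12\le s\le2$. Take $|\xi'|/s$ as a variable in place of $\xi_i$, and apply Plancherel's identity in the $n-1$ variables other than $x_i$. This shows that, on each hyperplane $x_i=\mathrm{const}$, the corresponding part of $u_s$ has squared $L^2$ norm
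$$
\les\int_\rd\big|g\big(\xi',|\xi'|/s\big)\big|^2d\xi' .
$$
Integrate in $x_i$ against $\jb{x_i}^{-\ga}$, which dominates $\jb{x'}^{-\ga}$, and then in $s$ as in \eqref{energy}. This gives $\int\mathcal M(f)^2\jb{x'}^{-\ga}dx\les\de\|f\|_{L^2}^2$, and \eqref{two} follows.

\medskip
\noindent{\bf Step 3: localization.}
Tile $\rn$ by axis-parallel cubes $Q$ of side $R$, and let $f_Q$ be $f$ times the characteristic function of the concentric cube $3Q$. For $x\in Q$,
$$
\mathcal M(f)(x)\le\mathcal M(f_Q)(x)+\int_{|y|\ge R}\ \sup_{1\le t\le2}|K_{j,t}(y)|\,|f(x-y)|\,dy .
$$
Integration by parts gives $|K_{j,t}(y)|\le C_\ell(\de|y|)^{-\ell}$ for every $\ell$, and translation by $y$ has norm at most $\jb y^{n/2}$ on $L^2(W)$. For large $\ell$, the integral therefore defines an operator on $L^2(W)$ of norm
$$
\les\de^{-\ell}R^{3n/2-\ell}=\de^{\ep\ell}R^{3n/2}\le1 .
$$
This is acceptable, since $\de R^\ga\ge1$. Finally, for $x\in Q$ and $y\in3Q$,
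$$
\frac{W(x)}{W(y)}\les\Big(1+\frac R{\jb{x'}}\Big)^\al\Big(1+\frac R{\jb{x_n}}\Big)^\be\les1+\frac{R^\ga}{\jb{x_n}^\ga}+\frac{R^\ga}{\jb{x'}^\ga},
$$
because $\al+\be\le\ga$. So \eqref{two} yields
$$
\int_Q\mathcal M(f_Q)^2W\,dx\les\de R^\ga\Big(\inf_{3Q}W\Big)\int_{3Q}|f|^2dx\le\de R^\ga\int_{3Q}|f|^2W\,dx .
$$
The cubes $3Q$ have bounded overlap, and summing over $Q$ proves \eqref{goal2}.
\end{proof}

\end{document}
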